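\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Connectedness at Infinity of Ricci Shrinkers under an
Asymptotically Sharp Scalar Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a noncompact $n$-dimensional Ricci shrinker with scalar
curvature at most $n/2-\sqrt{n/2}$ is connected at infinity. In high
dimensions this improves the bound $n/3$ of Munteanu--Wang, and the
coefficient $1/2$ is optimal. We also show that, in every dimension, a Ricci
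shrinker with more than one end splits off a line if its scalar curvature
oscillates by at most $1/4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Ricci shrinkers are self-similar solutions of Hamilton's Ricci flow
\cite{Ham95}. By the work of Naber and Enders--M\"uller--Topping, they model
its Type~I singularities \cite{Nab10,EMT11}. In this paper, a Ricci shrinker
$(M^n,g,f)$ is a complete connected Riemannian manifold together with a smooth
function $f$ such that
\begin{equation}\label{eq:soliton}
    \Ric+\nabla^2f=\tfrac12 g,\qquad R+|\nabla f|^2=f.
\end{equation}
Here $R$ is the scalar curvature, and the second equation fixes the additive
constant in $f$. A noncompact manifold is connected at infinity if it has
exactly one end.

A basic problem is to determine which shrinkers have more than one end, since
these model singularities that can locally disconnect the manifold. The
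standard examples are the products $N\times\RR$, where $N$ is a compact
shrinker. If $N$ is Einstein, we call the product an Einstein cylinder. It has
\[
    R=\frac{n-1}{2},\qquad f=\frac{n-1}{2}+\frac{z^2}{4},\qquad z\in\RR.
\]

In dimension three there are no other examples, by the classification of
shrinkers; see \cite{CCZ08}. Munteanu--Wang proved that noncompact
K\"ahler--Ricci shrinkers are connected at infinity \cite{MW15}. Estimates for
the number of ends under various hypotheses can be found in \cite{MSW21,BB}.
The closest result to ours is due to Munteanu--Wang \cite{MW22}: a noncompact
shrinker of dimension $n\geq4$ with $R\leq n/3$ is connected at infinity. To
our knowledge, this is the best known bound of its kind. Set
\[
    \sigma_n:=\inf\Bigl\{\sup\nolimits_M R\ :\ (M^n,g,f)
    \text{ is a shrinker with at least two ends}\Bigr\}.
\]
Their theorem and the Einstein cylinders give $n/3\leq\sigma_n\leq(n-1)/2$.
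This leaves the following question.

\begin{question}\label{q}
What is the size of $\sigma_n$? In particular, is every shrinker with at
least two ends and $R\leq(n-1)/2$ an Einstein cylinder?
\end{question}

We determine $\sigma_n$ to leading order. Define
\[
    a_n:=\frac{2n+1-\sqrt{8n+1}}{4}\ >\ \frac n2-\sqrt{\frac n2}.
\]

\begin{theorem}[Main Theorem]\label{main}
Let $(M^n,g,f)$ be a noncompact Ricci shrinker with $n\geq4$. If $R\leq a_n$
at every critical point of $f$, then $M$ is connected at infinity. In
particular,
\[
    \frac n2-\sqrt{\frac n2}<\sigma_n\leq\frac{n-1}{2},
    \qquad
    \lim_{n\to\infty}\frac{\sigma_n}{n}=\frac12 .
\]
\end{theorem}

No curvature bound is assumed away from the critical set of $f$. We have
$a_n>n/3$ exactly when $n\geq16$; in lower dimensions we do not improve the
constant of \cite{MW22}. Passing to double covers gives a topological
consequence.

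\begin{corollary}\label{homology}
Under the assumptions of Theorem~\ref{main}, $H_{n-1}(M;\ZZ/2)=0$.
\end{corollary}

Our second result holds in every dimension and applies at the cylinder value
$(n-1)/2$. Put $m:=\min_M f$. By \eqref{eq:soliton}, $m$ is the value of $R$
at any minimum point of $f$.

\begin{theorem}\label{pinching}
Let $(M^n,g,f)$ be a Ricci shrinker with at least two ends. Suppose that one
of the following holds:
\begin{enumerate}
\item[(a)] $R\leq m+\frac14$ on $M$;
\item[(b)] $R\leq m+e^{-2}\bigl(\frac n2-m\bigr)$ at every critical point of
$f$.
\end{enumerate}
Then $M$ is isometric to $N\times\RR$ for a compact Ricci shrinker $N$.
\end{theorem}

Condition (a) holds whenever $\sup R-\inf R\leq1/4$. Unlike the rigidity
theorems for round cylinders in \cite{CM,LW24}, Theorem~\ref{pinching} does
not assume that $M$ is close to a given model.

\begin{corollary}\label{sharp}
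Let $(M^n,g,f)$ be a noncompact Ricci shrinker with $R\leq\frac{n-1}{2}$.
Suppose that $R\geq\frac{n-1}{2}-\frac14$ at a minimum point of $f$. Then $M$
is connected at infinity or is an Einstein cylinder.
\end{corollary}

Thus we answer the second part of Question~\ref{q} only under an additional
lower bound at one point. We are not able to remove this bound, and we do not
determine the exact value of $\sigma_n$.

Theorem~\ref{pinching} follows from a weighted Poincar\'e inequality. Let
$\mu$ be the probability measure proportional to $e^{-f}dV_g$. We call a
locally Lipschitz function $v$ \emph{admissible} if
$\int_M(1+f)(v^2+|\nabla v|^2)\,d\mu<\infty$.

\begin{theorem}\label{weighted}
Let $(M^n,g,f)$ be a Ricci shrinker which does not split off a line
isometrically. Then every admissible $v$ with $\int_Mv\,d\mu=0$ satisfies
\begin{equation}\label{eq:weighted}
    \int_M\Bigl(f-\frac n2\Bigr)v^2\,d\mu
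    \leq 2\int_M(f-m)|\nabla v|^2\,d\mu .
\end{equation}
\end{theorem}

On an Einstein cylinder, with $v=z$, the left side of \eqref{eq:weighted} is
$2$ and the right side is $1$. Because the inequality fails there by a
definite amount, a rough approximation to a linear function is enough to
force an exact splitting.

\paragraph{Outline of the proofs}

If $M$ has two ends and the critical values of $f$ are at most $A$, then
$\{f>A\}$ is disconnected. As in Courant's nodal domain argument, we take a
function $\psi(f)$ vanishing on $\{f=A\}$ and place multiples of it with
opposite signs on two parts of this set, so that the result $v$ has mean
zero. Since $f-n/2$ is an eigenfunction of the drift Laplacian, the energy of
$v$ can be estimated on each part separately. For $A=a_n$, an explicit choice
of $\psi$ gives a function of linear growth that violates the Poincar\'e
inequality of Bakry--\'Emery. This proves the Main Theorem.

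To prove Theorem~\ref{weighted}, we let $v$ evolve by the drift heat equation.
The difference of the two sides of \eqref{eq:weighted}, multiplied by $e^t$,
is monotone. It tends to zero if $M$ does not split off a line. Applying
\eqref{eq:weighted} to test functions of the above form gives
Theorem~\ref{pinching}.

\section{Preliminaries}

\subsection{The potential function and ends}

All integrals are taken with respect to $\mu$, and over $M$ unless a domain is
indicated. We write
\[
    L=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,
    \qquad \phi=f-\frac n2 .
\]
We use two standard results on complete shrinkers. First, $R\geq0$
\cite{Che09}. Second, by \cite{CZ10}, the volume growth of $M$ is at most
Euclidean, and for a fixed $p\in M$ there is a constant $C$ with
\[
    \tfrac14\bigl(d(x,p)-C\bigr)_+^2\leq f(x)\leq
    \tfrac14\bigl(d(x,p)+C\bigr)^2 .
\]
Hence $f$ is proper, $\mu$ is well defined, and all positive powers of $f$ are
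$\mu$-integrable. From \eqref{eq:soliton} and its trace, we obtain
\begin{equation}\label{eq:basic}
    Lf=-\phi,\qquad |\nabla f|^2=f-R\leq f .
\end{equation}
The Bochner formula reads
\begin{equation}\label{eq:bochner}
    \tfrac12L|\nabla v|^2
    =|\nabla^2v|^2+\langle\nabla v,\nabla Lv\rangle+\tfrac12|\nabla v|^2 .
\end{equation}

Fix a smooth function $\eta\colon\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$
and to $0$ on $[2,\infty)$. For $r\geq1$, the function $\eta_r=\eta(f/r)$ has
compact support. By \eqref{eq:basic},
\begin{equation}\label{eq:cutoff}
    |\nabla\eta_r|^2\leq \frac Cr,\qquad
    |L\eta_r|+|\langle\nabla f,\nabla\eta_r\rangle|\leq C,
\end{equation}
and these quantities vanish outside $\{r\leq f\leq2r\}$. Letting $r\to\infty$
in $\int\phi\,\eta_r=\int\langle\nabla f,\nabla\eta_r\rangle$ gives
$\int\phi=0$. Thus $m\leq n/2$, with strict inequality if $M$ is noncompact.

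\begin{lemma}\label{lem:ends}
Suppose that $R\leq A$ at every critical point of $f$. If $M$ has at least
two ends, then $\{f>A\}$ is disconnected.
\end{lemma}

\begin{proof}
At a critical point we have $f=R\leq A$. Hence
$f\colon\{f>A\}\to(A,\infty)$ is a proper submersion, and therefore a trivial
fiber bundle. It follows that $\{f>t\}$ and $\{f>A\}$ have the same number of
components for every $t>A$.

Choose a compact set $K$ such that $M\setminus K$ has at least two unbounded
components, and let $t>\max\{A,\max_Kf\}$. The set $\{f>t\}$ lies in
$M\setminus K$ and meets every unbounded component, so it is disconnected.
\end{proof}

Let $\Omega$ be a union of components of $\{f>A\}$. Let
$G\colon[A,\infty)\to\RR$ be Lipschitz and piecewise smooth, with $G(A)=0$.
We denote by $G_\Omega$ the function equal to $G(f)$ on $\Omega$ and to zero
elsewhere.

\begin{lemma}\label{lem:parts}
The function $G_\Omega$ is admissible, and
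\begin{equation}\label{eq:parts}
    \int_\Omega\bigl(G'(f)|\nabla f|^2-\phi\,G(f)\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $f=A$ on $\partial\Omega$, the function $G_\Omega$ is locally Lipschitz.
Almost everywhere, its gradient equals $G'(f)\nabla f$ on $\Omega$ and zero
outside $\Omega$. Thus $|G_\Omega|+|\nabla G_\Omega|\leq C(1+f)$, and
$G_\Omega$ is admissible. By \eqref{eq:basic},
\[
    \int\phi\,\eta_rG_\Omega
    =\int\langle\nabla f,\nabla(\eta_rG_\Omega)\rangle .
\]
Letting $r\to\infty$ and using \eqref{eq:cutoff} gives \eqref{eq:parts}.
\end{proof}

The next lemma is an instance of the gradient comparison method for
eigenfunctions of Kr\"oger and Bakry--Qian \cite{Kro92,BQ00}. We give a direct
proof in the noncompact setting.

\begin{lemma}\label{lem:gradient}
We have $|\nabla f|^2\leq(n-2m)(f-m)$. If $M$ is noncompact and $R$ is
bounded, then $m\leq(n-1)/2$.
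\end{lemma}

\begin{proof}
Fix $m'<m$, and set $c=n/2-m'>0$, $w=\sqrt{f-m'}$ and $Q=|\nabla w|^2$. By
\eqref{eq:basic}, $Q$ is bounded and
\[
    Lw=\frac{c-2Q}{2w}-\frac w2 .
\]
Substituting this in \eqref{eq:bochner} and discarding $|\nabla^2w|^2$, we get
\[
    w^2LQ+\langle\nabla w^2,\nabla Q\rangle\geq Q(2Q-c).
\]
Let $P=(2Q-c)_+$. Multiplying by $\eta_r^2P$ and integrating by parts gives
\begin{align*}
    \int\eta_r^2QP^2
    &\leq-\frac12\int w^2\eta_r^2|\nabla P|^2
      -\int w^2\eta_rP\langle\nabla P,\nabla\eta_r\rangle\\
    &\leq\frac12\int w^2P^2|\nabla\eta_r|^2 .
\end{align*}
The right side tends to zero as $r\to\infty$. Since $Q>0$ wherever $P>0$, we
conclude that $P=0$. This means $|\nabla f|^2\leq2c(f-m')$, and the first
assertion follows by letting $m'\nearrow m$.

If $M$ is noncompact and $R$ is bounded, then $|\nabla f|^2/(f-m)\to1$ at
infinity. Hence $n-2m\geq1$.
\end{proof}

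\subsection{The drift Laplacian and splitting}

Since $M$ is complete, $L$ is essentially self-adjoint on
$C_c^\infty(M)\subset L^2(\mu)$, and its form domain is $W^{1,2}(\mu)$; see
\cite[Chapter~11]{Gri09}. Let $\cD$ be the domain of its closure, with the
graph norm $\|v\|_{\cD}^2=\int(v^2+(Lv)^2)$. By \eqref{eq:cutoff}, $\cD$
contains the constants.

\begin{lemma}\label{lem:domain}
For every $w\in W^{1,2}(\mu)$,
\begin{equation}\label{eq:hardy}
    \int fw^2\leq n\int w^2+4\int|\nabla w|^2 .
\end{equation}
For every $v\in\cD$,
\begin{gather}
    \int|\nabla^2v|^2=\int(Lv)^2-\frac12\int|\nabla v|^2,\label{eq:hessian}\\
    \int(1+f)\bigl(v^2+|\nabla v|^2\bigr)\leq C_n\|v\|_{\cD}^2 .\label{eq:graph}
\end{gather}
\end{lemma}

\begin{proof}
If $w$ is Lipschitz with compact support, then \eqref{eq:basic} gives
\[
    \int\phi w^2=2\int w\langle\nabla f,\nabla w\rangle
    \leq\frac12\int fw^2+2\int|\nabla w|^2,
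\]
which is \eqref{eq:hardy}. For $v\in C_c^\infty(M)$, integrating
\eqref{eq:bochner} gives \eqref{eq:hessian}. Applying \eqref{eq:hardy} to $v$
and to $|\nabla v|$ then gives \eqref{eq:graph}. The general statements follow
by density.
\end{proof}

We recall the spectral gap of Bakry--\'Emery and its equality case; see
\cite{BE85,HN14,CZ17}. The proof is short, so we include it.

\begin{lemma}\label{lem:splitting}
The spectrum of $-L$ is discrete, and its first positive eigenvalue satisfies
$\lambda_1\geq1/2$. In particular,
\begin{equation}\label{eq:poincare}
    \int v^2\leq2\int|\nabla v|^2
    \qquad\text{for all $v\in W^{1,2}(\mu)$ with }\int v=0 .
\end{equation}
If $\lambda_1=1/2$, then $M$ splits off a line isometrically.
\end{lemma}

\begin{proof}
By \eqref{eq:hardy}, the properness of $f$ and Rellich's theorem, the
embedding $W^{1,2}(\mu)\subset L^2(\mu)$ is compact. So the spectrum is
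discrete. If $Lu=-\lambda u$ with $\lambda>0$ and $u\neq0$, then
\eqref{eq:hessian} gives
\[
    \int|\nabla^2u|^2=\lambda\Bigl(\lambda-\frac12\Bigr)\int u^2 .
\]
Hence $\lambda\geq1/2$. In the case of equality, $\nabla u$ is a nonzero
parallel gradient field, and its flow gives an isometric splitting
$M\cong u^{-1}(0)\times\RR$.
\end{proof}

\section{Ricci shrinkers with more than one end}

\subsection{The weighted Poincar\'e inequality}

\begin{proof}[Proof of Theorem~\ref{weighted}]
Set $y=f-m$, so that $y\geq0$ and $Ly=L\phi=-\phi$. For admissible $v$, define
\[
    \cE(v)=2\int y|\nabla v|^2-\int\phi v^2 .
\]
We must show that $\cE(v)\geq0$ when $\int v=0$. By
Lemma~\ref{lem:splitting}, $\lambda_1>1/2$.

First suppose that $v=\sum_ju_j$ is a finite sum of eigenfunctions, with
$Lu_j=-\lambda_ju_j$ and $\lambda_j\geq\lambda_1$. Each $u_j$ is smooth, and
is admissible by \eqref{eq:graph}. Let $v_t=\sum_je^{-\lambda_jt}u_j$. Then
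$\partial_tv_t=Lv_t$, and by \eqref{eq:bochner},
\begin{equation}\label{eq:evolution}
    \partial_tv_t^2=Lv_t^2-2|\nabla v_t|^2,\qquad
    \partial_t|\nabla v_t|^2\leq L|\nabla v_t|^2-|\nabla v_t|^2 .
\end{equation}
Let $h$ be either $\phi$ or $y$, and let $W$ be either $v_t^2$ or
$|\nabla v_t|^2$. Both $(1+f)W$ and $(1+f)\partial_tW$ are integrable. By
\eqref{eq:cutoff}, $|L(h\eta_r)|\leq C(1+f)$, and $L(h\eta_r)\to-\phi$
pointwise. Dominated convergence gives
\[
    \int h\eta_r\,LW=\int W\,L(h\eta_r)\longrightarrow-\int\phi W
    \qquad\text{as }r\to\infty .
\]
Multiply the two relations in \eqref{eq:evolution} by $\phi\eta_r$ and by
$y\eta_r\geq0$, respectively. Integrating and letting $r\to\infty$, we obtain
\begin{align*}
    \frac{d}{dt}\int\phi v_t^2
    &=-\int\phi v_t^2-2\int\phi|\nabla v_t|^2,\\
    \frac{d}{dt}\int y|\nabla v_t|^2
    &\leq-\int\phi|\nabla v_t|^2-\int y|\nabla v_t|^2 .
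\end{align*}
In the derivative of $\cE(v_t)$ the terms $\int\phi|\nabla v_t|^2$ cancel, so
\[
    \frac{d}{dt}\cE(v_t)\leq-\cE(v_t).
\]
On the other hand, $\cE(v_t)$ is a finite linear combination of the functions
$e^{-(\lambda_i+\lambda_j)t}$, and $\lambda_i+\lambda_j>1$. Therefore
\[
    \cE(v)\geq\lim_{t\to\infty}e^t\cE(v_t)=0 .
\]

If $v\in\cD$ has mean zero, its eigenfunction expansion has no constant term
and converges in the graph norm. By \eqref{eq:graph}, $\cE$ is continuous in
this norm, so $\cE(v)\geq0$.

Finally, let $v$ be admissible with mean zero. Multiplying by $\eta_r$ and
mollifying, we find $w_k\in C_c^\infty(M)$ such that
\[
    \int(1+f)\bigl((v-w_k)^2+|\nabla(v-w_k)|^2\bigr)\longrightarrow0 .
\]
Then $\int w_k\to0$, and $w_k-\int w_k$ is an element of $\cD$ with mean zero.
Hence $\cE(v)=\lim_k\cE(w_k-\int w_k)\geq0$.
\end{proof}

\subsection{Test functions on superlevel sets}

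We now construct the test functions. The first one will be used in
\eqref{eq:poincare}, and it requires no curvature assumption.

\begin{proposition}\label{prop:first}
Let $n\geq4$, and let $\Omega$ be a nonempty union of components of
$\{f>a_n\}$. Then there is an admissible function $v$, positive on $\Omega$
and zero elsewhere, such that
\[
    \int v^2>2\int|\nabla v|^2 .
\]
\end{proposition}

\begin{proof}
Set
\[
    c=\frac{\sqrt{8n+1}-1}{4},\qquad \delta=c-\frac12,\qquad \tau=\delta(c-1).
\]
Since $n\geq4$, we have $c>1$, so $\delta$ and $\tau$ are positive. Moreover
$c^2+c/2=n/2$, and hence $a_n=n/2-c=c\delta=\tau+\delta$. For $t\geq a_n$,
write $s=t-\tau\geq\delta$ and define
\[
    \psi(t)=s^{1/2}-\delta s^{-1/2}.
\]
Then $\psi(a_n)=0$, $\psi>0$ on $(a_n,\infty)$, and
\[
    \psi'=\frac{s+\delta}{2s^{3/2}},\qquad
    \psi''=-\frac{s+3\delta}{4s^{5/2}}<0 .
\]
Using $t=s+\tau$ and $n/2-t=c+\delta-s$, we compute
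\begin{align*}
    &4s^{5/2}\Bigl(t\psi''+\Bigl(\frac n2-t\Bigr)\psi'+\frac12\psi\Bigr)\\
    &\qquad=-(s+\tau)(s+3\delta)+2s(c+\delta-s)(s+\delta)+2s^2(s-\delta)\\
    &\qquad=(2c-2\delta-1)s^2
       +\bigl(2\delta(c+\delta)-\tau-3\delta\bigr)s-3\delta\tau\\
    &\qquad=3\tau(s-\delta).
\end{align*}
Thus
\begin{equation}\label{eq:subsolution}
    t\psi''+\Bigl(\frac n2-t\Bigr)\psi'+\frac12\psi>0
    \qquad\text{for }t>a_n .
\end{equation}

The functions $\psi$ and $G=\psi\psi'=\frac12(1-\delta^2s^{-2})$ are Lipschitz
on $[a_n,\infty)$ and vanish at $a_n$. Let $v=\psi_\Omega$, which is
admissible by Lemma~\ref{lem:parts}. Below, $\psi$ and its derivatives are
evaluated at $f$. Adding \eqref{eq:parts} for this $G$, we obtain
\begin{align*}
    \frac12\int v^2-\int|\nabla v|^2
    &=\int_\Omega\psi\Bigl(|\nabla f|^2\psi''-\phi\psi'+\frac12\psi\Bigr)\\
    &\geq\int_\Omega\psi\Bigl(f\psi''+\Bigl(\frac n2-f\Bigr)\psi'
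       +\frac12\psi\Bigr).
\end{align*}
The inequality uses $\psi''<0$ and $|\nabla f|^2\leq f$. The last integral is
positive by \eqref{eq:subsolution}.
\end{proof}

The next two test functions will be used in \eqref{eq:weighted}.

\begin{proposition}\label{prop:second}
Let $M$ be noncompact, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $A=m+\frac14$ and $R\leq A$ on $M$;
\item[(b)] $A=m+e^{-2}\bigl(\frac n2-m\bigr)$.
\end{enumerate}
Let $\Omega$ be a nonempty union of components of $\{f>A\}$. Then there is an
admissible function $v$, positive on $\Omega$ and zero elsewhere, such that
\[
    \int\phi v^2>2\int(f-m)|\nabla v|^2 .
\]
\end{proposition}

\begin{proof}
Set $y=f-m$ and $c=n/2-m>0$, so that $\phi=y-c$. Let $\psi$ and $G$ be
Lipschitz, piecewise smooth functions of $y\in[A-m,\infty)$ that vanish at
$y=A-m$. Let $v$ equal $\psi(y)$ on $\Omega$ and zero elsewhere. By
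Lemma~\ref{lem:parts}, $v$ is admissible and
\begin{equation}\label{eq:test}
    \int\phi v^2-2\int y|\nabla v|^2
    =\int_\Omega\Bigl((y-c)(\psi^2-G)
      +\bigl(G'-2y(\psi')^2\bigr)|\nabla f|^2\Bigr).
\end{equation}
In each case we choose $\psi$ and $G$ so that the right side is positive.

In case (a), we have $y>1/4$ on $\Omega$. Take
\[
    \psi=y^{1/2}-\frac14y^{-1/2},\qquad G=y-\frac1{16y},
\]
and put $\theta=1-\frac1{4y}>0$. Then
\[
    \psi^2-G=-\frac{\theta}{2},\qquad
    G'-2y(\psi')^2=1+\frac1{16y^2}-\frac12\Bigl(1+\frac1{4y}\Bigr)^2
    =\frac{\theta^2}{2}.
\]
So the integrand in \eqref{eq:test} equals
$\frac\theta2\bigl(\theta|\nabla f|^2-y+c\bigr)$. The bound on $R$ gives
$|\nabla f|^2=f-R\geq y-\frac14$, and Lemma~\ref{lem:gradient} gives
$c\geq\frac12$. Therefore
\[
    \theta|\nabla f|^2-y+c
    \geq\frac{(y-\frac14)^2}{y}-y+c
    =c-\frac12+\frac1{16y}>0 .
\]

In case (b), we have $y>e^{-2}c$ on $\Omega$. Take
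\[
    \psi=\min\Bigl\{2+\log\frac yc,\ 2\Bigr\},\qquad G=2\psi .
\]
Then $G'=2y(\psi')^2$ for $y\neq c$, and the integrand in \eqref{eq:test}
equals $(y-c)\psi(\psi-2)$. This is positive where $e^{-2}c<y<c$ and zero
where $y\geq c$. The set $\Omega$ does not contain the minimum points of $f$,
and $M$ is connected. So $\partial\Omega$ is nonempty, and $y=e^{-2}c$ on it.
Hence $\Omega\cap\{y<c\}$ is a nonempty open set, and the integral is
positive.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $M$ has at least two ends. By Lemma~\ref{lem:ends}, the set
$\{f>a_n\}$ has two distinct components $\Omega_1$ and $\Omega_2$. Let $v_1$
and $v_2$ be the corresponding functions from Proposition~\ref{prop:first},
and set
\begin{equation}\label{eq:combination}
    v=v_1-\alpha v_2,\qquad \alpha=\frac{\int v_1}{\int v_2}>0 .
\end{equation}
Then $\int v=0$. Since $\Omega_1$ and $\Omega_2$ are disjoint,
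\[
    \int v^2=\int v_1^2+\alpha^2\int v_2^2
    >2\int|\nabla v_1|^2+2\alpha^2\int|\nabla v_2|^2
    =2\int|\nabla v|^2 .
\]
This contradicts \eqref{eq:poincare}, so $M$ is connected at infinity.

It follows that $\sigma_n\geq a_n$. The round cylinder gives
$\sigma_n\leq(n-1)/2$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{homology}]
All coefficients are in $\ZZ/2$. By Poincar\'e duality,
$H_{n-1}(M)\cong H^1_c(M)$. Consider the exact sequence
\[
    H^0(M)\longrightarrow\varinjlim_K H^0(M\setminus K)
    \longrightarrow H^1_c(M)\longrightarrow H^1(M),
\]
where $K$ runs over the compact subsets of $M$. Since $M$ has one end, the
first map is onto, and so the last map is injective.

A nonzero class in $H^1_c(M)$ would therefore define a connected double cover
of $M$ which is trivial outside a compact set. This cover has at least two
ends. With the lifted metric and potential, it is a shrinker satisfying the
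assumptions of Theorem~\ref{main}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pinching}]
Let $A$ be the upper bound for $R$ in (a) or (b). By Lemma~\ref{lem:ends}, the
set $\{f>A\}$ has two distinct components. Let $v_1$ and $v_2$ be the
corresponding functions from Proposition~\ref{prop:second}, and define $v$ by
\eqref{eq:combination}. Then $v$ is admissible and has mean zero. Since the
two components are disjoint,
\[
    \int\phi v^2>2\int(f-m)|\nabla v|^2 .
\]
By Theorem~\ref{weighted}, $M$ is isometric to a product $N\times\RR$.
Restricting the equation $\Ric+\nabla^2f=\frac12g$ to the totally geodesic
slice $N\times\{0\}$ shows that $N$ is a shrinker. A product of two connected
noncompact manifolds has only one end, so $N$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
The assumptions give $R\leq\frac{n-1}2\leq m+\frac14$. If $M$ is not connected
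at infinity, then Theorem~\ref{pinching} shows that $M=N\times\RR$ with $N$
compact. The restriction $f_N$ of $f$ to $N\times\{0\}$ satisfies
\[
    \Delta_Nf_N=\frac{n-1}{2}-R\geq0 .
\]
Hence $f_N$ is constant, and $N$ is Einstein.
\end{proof}

\end{document}
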